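\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\vec{c}}
\newcommand{\zz}{\vec{z}}
\newcommand{\vz}{\vec{\zeta}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\qc}{\mathfrak{q}_c}
\newcommand{\qe}{\mathbf{q}_e}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Div}{\operatorname{div}}
\numberwithin{equation}{section}

\title[Charged, reacting and heat conducting mixtures]{Existence and weak--strong uniqueness for incompressible charged, reacting and heat conducting mixtures with power-law index $r>6/5$}
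\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the three dimensional model of Bul\'i\v{c}ek, Pokorn\'y and Zamponi for an incompressible, electrically charged, chemically reacting and heat conducting non-Newtonian mixture with cross effects. Their existence theorem needs a power-law index $r>3/2$, a heat conductivity that blows up like $\theta^{-\beta}$ with $\beta>1$ at zero temperature, and a lower bound for the mobility. We prove global existence for large data for every $r>6/5$, which is the range of the isothermal theory, and for every $\beta\in[0,2]$, which includes constant conductivity. The mobility may degenerate at any rate at low and at high temperatures. For locally Lipschitz and nondegenerate constitutive laws we also show that these solutions coincide with a strong solution as long as one exists. For $1<r\le 6/5$ both statements hold with a measure-valued formulation of the momentum balance.
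\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain of class $C^{1,1}$ with outer normal $\nu$, and let $T>0$. A mixture of $L\ge2$ charged species moving in $\Omega$ is described in \cite{BPZ} by the system
\begin{align}
\pa_t\cc+\Div(\cc\otimes\vv+\qc)&=\vec r,\label{eq.c}\\
\pa_t\vv+\Div(\vv\otimes\vv-\cS)+\na p&=-Q\na\varphi,\qquad \Div\vv=0,\label{eq.v}\\
-\Delta\varphi&=Q,\label{eq.phi}\\
\pa_tE+\Div\mathbf F&=0.\label{eq.E}
\end{align}
The unknowns are the concentrations $\cc$, the velocity $\vv$, the pressure $p$, the internal energy $e$ and the electric potential $\varphi$. The species fluxes $\qc=(\mathbf q^i_c)_{i=1}^L$, the heat flux $\qe$, the viscous stress $\cS$ and the reaction term $\vec r$ are given by constitutive laws. With specific charges $\zz\in\R^L$, the charge, the current, the total energy and its flux are
\begin{gather*}
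Q=\zz\cdot\cc,\qquad \mathbf j=Q\vv+\sum_{i=1}^Lz_i\mathbf q_c^i,\qquad E=\frac{|\vv|^2}2+e+\frac{|\na\varphi|^2}2,\\
\mathbf F=\Big(\frac{|\vv|^2}2+e+p\Big)\vv-\cS\vv+\qe+\varphi(\mathbf j-\na\pa_t\varphi).
\end{gather*}
We prescribe initial values $\cc^{\,0},\vv^0,e^0$ and, on $\Gamma=(0,T)\times\pa\Omega$, the conditions
\begin{equation}\label{bc}
\begin{gathered}
\vv\cdot\nu=0,\qquad (\mathcal I-\nu\otimes\nu)\cS\nu=-\gamma\vv,\\
\qc\nu=\vec q_{c\Gamma},\qquad \qe\cdot\nu=q_{e\Gamma},\qquad \na\varphi\cdot\nu=-\lambda^\Gamma(\varphi-\varphi^\Gamma).
\end{gathered}
\end{equation}

The model of \cite{BPZ} allows a stress with any power-law index $r>1$, and a heat conductivity comparable to $1+\theta^{-\beta}$ with $0\le\beta\le2$, where $\theta$ is the temperature. Existence is proved there for $r>3/2$ and $\beta>1$, provided that the mobility is bounded below by a suitable power of $\theta$. In particular, no fluid with constant heat conductivity is covered. Our aim is to prove existence for all $r>6/5$ and all $\beta\in[0,2]$, without the lower bound for the mobility, and to show that the solutions have the weak--strong uniqueness property. The precise statements are in Section~\ref{s.main}.

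Three observations make this possible. First, the convective flux $e\vv$ can be estimated by the kinetic energy and the temperature bounds alone, so it imposes no condition on $r$. Second, although for $\beta<1$ the entropy production gives no Lebesgue bound for the gradient of the chemical potentials, it does bound $\na\ln\theta$. The cold region therefore has small capacity, and this suffices to carry the boundary control of the potentials through the domain. Third, the entropy can be perturbed by a concave function of $e$ without losing the sign of its production. The perturbed entropy controls the hot region in the uniqueness proof.

\subsection*{Notation}
We write $\Omega_t=(0,t)\times\Omega$ and $\Gamma_t=(0,t)\times\pa\Omega$, and we omit the Lebesgue and surface measures from integrals. The norms of $L^q(\Omega)$ and $W^{k,q}(\Omega)$ are $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$, and $\cD\vv$ is the symmetric gradient. We put
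\[
G=\Big\{\cc\in(0,1)^L:\sum_ic_i=1\Big\},\qquad V=\Big\{\vec\xi\in\R^L:\sum_i\xi_i=0\Big\},
\]
and denote by $\hat z$ the orthogonal projection of $\zz$ onto $V$. Elements of $V\times\R$ are written $\psi=(\psi_c,\psi_e)$. The space $L^2_{0,\Div}$ is the $L^2$ closure of the smooth, compactly supported solenoidal fields, and $X_r=W^{1,r}(\Omega;\R^3)\cap L^2_{0,\Div}$. The letters $c$ and $C$ stand for positive constants.

\section{Constitutive relations and main assumptions}

\subsection{Entropy variables and thermodynamical consistency}
For smooth solutions of \eqref{eq.c}--\eqref{eq.phi}, equation \eqref{eq.E} is equivalent to
\begin{equation}\label{eq.e}
\pa_te+\Div(e\vv+\qe)=\cS:\cD\vv-\qc:(\hat z\otimes\na\varphi).
\end{equation}
Let $U=(\cc,e)$, and let $s(U)=s_c(\cc)+s_e(e)$ be the entropy. Its gradient with respect to $\cc\in G$ is understood as an element of $V$. The chemical potential $\vz$ and the temperature $\theta$ are defined by
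\[
w=(\vz,u):=-s'(U)\in\W:=V\times(-\infty,0),\qquad u=-1/\theta .
\]
For a function $\psi$ with values in $V\times\R$ we set
\[
\na_\varphi\psi:=\big(\na\psi_c-\psi_e\,\hat z\otimes\na\varphi,\ \na\psi_e\big).
\]
Thus $\na_\varphi w=(Y,\na u)$, where $Y=\na\vz+\theta^{-1}\hat z\otimes\na\varphi$. With $J=(\qc,\qe)$, $R=(\vec r,\cS:\cD\vv)$ and $q_\Gamma=(\vec q_{c\Gamma},q_{e\Gamma})$, equations \eqref{eq.c} and \eqref{eq.e} and their boundary conditions read
\begin{equation}\label{str.U}
\int_\Omega\big[(\pa_tU+(\vv\cdot\na)U)\cdot\psi-J:\na_\varphi\psi-R\cdot\psi\big]+\int_{\pa\Omega}q_\Gamma\cdot\psi=0 .
\end{equation}
The fluxes are $\qc=-\mathfrak MY-\vec m\otimes\na\theta^{-1}$ and $\qe=-\kappa\na\theta-Y^{\mathsf T}\vec n$, that is,
\begin{equation}\label{flux}
J=-A(w)\na_\varphi w,\qquad A=\begin{pmatrix}\mathfrak M&-\vec m\\ \vec n^{\,\mathsf T}&\kappa\theta^2\end{pmatrix}.
\end{equation}
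Here $\mathfrak M$ is a linear map of $V$ and $\vec m,\vec n\in V$. The model of \cite{BPZ} has $\vec n=\vec m$. We also admit other couplings, such as the symmetric one, $\vec n=-\vec m$. The choice $\psi=w$ in \eqref{str.U} shows that the entropy production is $\sigma-R\cdot w$, where
\[
\sigma:=A(w)\na_\varphi w:\na_\varphi w .
\]

\subsection{Constitutive assumptions}
Below, $0<C_1\le1\le C_2$ are fixed.

\smallskip\noindent{\bf Hypothesis (A1): entropy}\newline
The function $s_c\in C^1(G)$ is bounded and strictly concave, and $|s_c'|\to\infty$ at the relative boundary of $G$. The function $s_e\in C([0,\infty))\cap C^1((0,\infty))$ is increasing and strictly concave. The temperature $\theta=1/s_e'(e)$ tends to $0$ as $e\to0$, and $C_1e\le\theta\le C_2e$ for $e\ge1$.

\smallskip
By \cite[Theorem 26.5]{Ro}, the map $U\mapsto w$ is a homeomorphism of $G\times(0,\infty)$ onto $\W$. The Legendre transform $h(w)=w\cdot U+s(U)$ is of class $C^1$, and $h'(w)\xi=U\cdot\xi$ for $\xi\in V\times\R$. We regard all coefficients as functions of $w$.

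\smallskip\noindent{\bf Hypothesis (A2): chemical reactions}\newline
The function $\vec r:\W\to V$ is bounded and continuous, $\zz\cdot\vec r=0$ and $\vz\cdot\vec r\le0$.

\smallskip\noindent{\bf Hypothesis (A3): stress tensor}\newline
We have $\cS=\cS^*(w,\cD\vv)$. The map $\cS^*:\W\times\R^{3\times3}_{sym}\to\R^{3\times3}_{sym}$ is continuous and monotone in its second argument, $\cS^*(w,0)=0$, and for some $r>1$
\[
\cS^*(w,\cD):\cD\ge C_1|\cD|^r-C_2,\qquad |\cS^*(w,\cD)|\le C_2(1+|\cD|^{r-1}).
\]

\noindent{\bf Hypothesis (A4): fluxes}\newline
The matrix $A$ is continuous on $\W$. There are $\beta\in[0,2]$, $\eps_0\in(0,\frac16)$ and a continuous function $M:(0,\infty)\to(0,\infty)$ such that
\begin{gather*}
C_1\le\frac{\kappa}{1+\theta^{-\beta}}\le C_2,\qquad |\mathfrak M|\le C_2M(\theta),\qquad M(\theta)\le C_2(1+\theta)^{\frac53-\eps_0},\\
A\xi\cdot\xi\ge C_1\big(M(\theta)|\xi_c|^2+\kappa\theta^2\xi_e^2\big)\quad\text{for all }\xi\in V\times\R,\\
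|\vec m|^2+|\vec n|^2\le C_2\begin{cases}(1+\theta^{\eps_0-\beta})\min\{M(\theta),\theta^{2-\beta}\}&\text{if }\theta<1,\\ M(\theta)\theta&\text{if }\theta\ge1.\end{cases}
\end{gather*}
Throughout the paper, $\lambda:=\eps_0/2$.

\subsection{Boundary and initial conditions}
We keep the boundary laws of \cite{BPZ}.

\smallskip\noindent{\bf Hypothesis (A5): boundary conditions}\newline
The function $\gamma:\W\to[0,C_2]$ is continuous, and
\[
q_\Gamma=\begin{pmatrix}\mathfrak D&0\\0&\kappa_\Gamma\end{pmatrix}(w-w^\Gamma),\qquad w^\Gamma=\Big(\vz^{\,\Gamma}-\frac{\varphi-\varphi^\Gamma}{\theta^\Gamma}\,\hat z,\ -\frac1{\theta^\Gamma}\Big).
\]
Here $\mathfrak D(x,w):V\to V$ and $\kappa_\Gamma(x,w)$ are Carath\'eodory functions with
\[
\mathfrak D\vec\xi\cdot\vec\xi\ge C_1d|\vec\xi|^2,\qquad|\mathfrak D|\le C_2d,\qquad C_1\overline\kappa\le\kappa_\Gamma\le C_2\overline\kappa .
\]
The functions $d,\overline\kappa\in L^\infty(\pa\Omega)$ and $\lambda^\Gamma\in C^{1,1}(\pa\Omega)$ are nonnegative and have positive integrals. Moreover $\varphi^\Gamma\in C^{1,1}(\pa\Omega)$, $\vz^{\,\Gamma}\in L^2(\pa\Omega;V)$ and $0<1/\theta^\Gamma\in L^2(\pa\Omega)$.

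\smallskip\noindent{\bf Hypothesis (A6): initial conditions}\newline
We have $\cc^{\,0}\in G$ a.e., $\vv^0\in L^2_{0,\Div}$ and $0\le e^0\in L^1(\Omega)$. We put $U^0=(\cc^{\,0},e^0)$.

\smallskip
Hypotheses (H1)--(H10) of \cite{BPZ} imply (A1)--(A6), after decreasing $\eps_0$ if necessary. Here we read the assumptions of \cite{BPZ} on $s_c$ as assumptions on $G$, and we have made explicit the bound on $|\mathfrak D|$ that is used there. We have dropped the condition $M(\theta)\ge C_1\min\{1,\theta^{\beta-\eps_0}\}$. For instance, Fourier's law with $\kappa=1$ together with the Einstein-type mobility $\mathfrak M=\theta\,\mathrm{Id}$ is now admitted.

Young's inequality gives, for every $\xi\in V\times\R$,
\begin{equation}\label{bdry}
\begin{aligned}
q_\Gamma\cdot(w+\xi)&\ge c\big(d|\vz|^2+\overline\kappa u^2\big)-C\big(|w^\Gamma|^2+|\xi|^2\big),\\
|q_\Gamma|^2&\le C\big(d|\vz|^2+\overline\kappa u^2+|w^\Gamma|^2\big).
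\end{aligned}
\end{equation}

\subsection{Auxiliary results}
We use Korn's inequality $\|\vv\|_{1,r}\le C(\|\cD\vv\|_r+\|\vv\|_2)$. We also use the Poincar\'e and trace inequalities
\begin{equation}\label{poinc}
\|g\|_{1,2}^2\le C\Big(\|\na g\|_2^2+\int_{\pa\Omega}ag^2\Big),\qquad \int_{\pa\Omega}|g|^q\le\delta\|\na g\|_q^q+C_\delta\|g\|_q^q,
\end{equation}
where $a\in\{d,\overline\kappa,\lambda^\Gamma\}$, $q>1$ and $\delta>0$.

For $\cc$ with values in $G$, let $\varphi[\cc\,]$ be the solution of \eqref{eq.phi} with the Robin condition from \eqref{bc}. By the $L^q$ theory of this problem \cite[Chapter 2]{Gr}, for $1<q<\infty$,
\begin{equation}\label{ell}
\|\varphi[\cc\,]\|_{2,q}+\|\varphi[\cc\,]\|_{1,\infty}\le C,\qquad\|\varphi[\cc_1]-\varphi[\cc_2]\|_{2,q}\le C\|\cc_1-\cc_2\|_q .
\end{equation}
Also, the Robin Laplacian is an isomorphism of $W^{1,q}(\Omega)$ onto $(W^{1,q'}(\Omega))^*$.

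The next lemma is a consequence of the solenoidal Lipschitz truncation.

\begin{lemma}[{\cite[Theorem 2.2 and Corollary 2.4]{BDS}}]\label{l.BDS}
Let $1<a<\min\{r,r'\}$, and let $Z=I\times B$ be a space-time cylinder. Let $\vy^k$ be solenoidal fields that are bounded in $L^\infty(I;L^a(B))$ and tend to zero weakly in $L^r(I;W^{1,r}(B))$ and strongly in $L^a(Z)$. Suppose that $\pa_t\vy^k=\Div(\mathcal G_1^k+\mathcal G^k_2)$ when tested with solenoidal fields in $C_c^\infty(Z)$, where $\mathcal G_1^k\rightharpoonup0$ in $L^{r'}(Z)$ and $\mathcal G^k_2\to0$ in $L^a(Z)$. Let $\eta\in C_c^\infty(\frac16Z;[0,1])$ equal $1$ on $\frac18Z$. Then there are sets $O_{m,k}$ such that, for all large $m$ and all $\mathcal K\in L^{r'}(Z)$,
\[
\limsup_{k\to\infty}|O_{m,k}|\le C2^{-m},\qquad\limsup_{k\to\infty}\Big|\int_{Z\setminus O_{m,k}}\eta\,(\mathcal G_1^k+\mathcal K):\na\vy^k\Big|\le C2^{-m/r},
\]
with $C$ independent of $m$.
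\end{lemma}

\section{A priori estimates}

This section shows what can be extracted from a bound on the energy and on the entropy production. Those bounds are derived for the approximate solutions in Subsection~\ref{ss.unif}.

\subsection{Perturbed entropies and estimates for the fluxes}
Let $\delta_0>0$ be a small constant, fixed in Lemma~\ref{l.point}. Let $\mathscr P$ be the set of nonnegative $\rho\in C^1((0,\infty))$ that are constant on $(0,1]$ and satisfy $-\delta_0\le\theta\rho'(\theta)\le0$. It contains $0$ and the functions
\[
\rho_N(\theta)=\delta_0\int_\theta^\infty\min\{1,(y/N-1)_+\}\,y^{-1-\lambda}\,{\rm d}y,\qquad N\ge1 .
\]
The function $\rho_N$ is constant on $(0,N]$, and $\rho_N'=-\delta_0\theta^{-1-\lambda}$ for $\theta\ge2N$. For $\rho\in\mathscr P$ we define
\[
s_\rho(U)=s(U)+\int_0^e\rho(\theta(y))\,{\rm d}y,\qquad w_\rho=(\vz,u-\rho(\theta)),\qquad\sigma_\rho=\sigma+\rho'(\theta)\,\qe\cdot\na\theta .
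\]
Then $s_\rho-s$ is concave, $w_\rho=-s_\rho'(U)$, and
\begin{equation}\label{Jw}
-J:\na_\varphi w_\rho=\sigma_\rho-\rho(\theta)\,\qc:(\hat z\otimes\na\varphi).
\end{equation}
Since $\na\theta=\theta^2\na u$, the quantity $\sigma_\rho$ is a quadratic form in $\na_\varphi w$, with coefficients continuous in $w$. We put $\omega(\theta)=1+\theta^{\frac53-\eps_0}+\theta^{\eps_0-\beta}$.

\begin{lemma}\label{l.point}
If $\delta_0$ is small enough, then for $\rho\in\mathscr P$ and $N\ge1$ we have the pointwise bounds
\begin{gather}
\sigma_\rho\ge\tfrac12\sigma+\tfrac12\kappa|\rho'||\na\theta|^2,\label{p1}\\
M(\theta)|Y|^2+|\na\ln\theta|^2+|\na\theta^{-\beta/2}|^2\le C\sigma,\qquad|\na(1+\theta)^{\frac{1-\lambda}2}|^2\le C_N\sigma_{\rho_N},\label{p2}\\
|\qc|^2\le C\omega(\theta)\sigma,\qquad|J|^2\le C_N\,\omega(\theta)\sigma_{\rho_N}.\label{p3}
\end{gather}
The constants depend on $A$ only through $C_1,C_2,\beta,\eps_0$.
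\end{lemma}

\begin{proof}
The first bound in \eqref{p2} is the coercivity in (A4). For $\theta\ge1$ it gives $|Y^{\mathsf T}\vec n|^2\le C\theta\sigma$. Hence
\[
\rho'\qe\cdot\na\theta\ge|\rho'|\Big(\frac\kappa2|\na\theta|^2-\frac{|Y^{\mathsf T}\vec n|^2}{2\kappa}\Big)\ge\frac\kappa2|\rho'||\na\theta|^2-C\delta_0\sigma,
\]
and \eqref{p1} follows if $C\delta_0\le\frac12$. The second bound in \eqref{p2} follows from the first for $\theta\le2N$, and from \eqref{p1} for $\theta\ge2N$.

We always have $|\mathfrak MY|^2\le CM\sigma$. For $\theta<1$,
\[
|\vec m|^2|\na u|^2+|\vec n|^2|Y|^2\le C(1+\theta^{\eps_0-\beta})\sigma,\qquad\kappa^2|\na\theta|^2\le C\theta^{2-\beta}\sigma\le C\sigma .
\]
For $\theta\ge1$,
\[
|\vec m|^2|\na u|^2+|\vec n|^2|Y|^2\le C(M+\theta)\sigma,\qquad\kappa^2|\na\theta|^2\le C_N\theta^{1+\lambda}\sigma_{\rho_N}.
\]
These estimates imply \eqref{p3}.
\end{proof}

\subsection{Estimates for the temperature and the convective flux}
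For $g\ge0$, H\"older's inequality with the exponents $(\frac32,3)$ and $(6,3,2)$ gives
\begin{align}
\int_\Omega g^{\frac53-\lambda}&\le\|g\|_1^{2/3}\,\|g^{\frac{1-\lambda}2}\|_6^2,\label{h1}\\
\int_\Omega g^{\frac76-\lambda}|\vv|&\le\|g\|_1^{1/6}\,\|g^{\frac{1-\lambda}2}\|_6^2\,\|\vv\|_2.\label{h2}
\end{align}

\begin{lemma}\label{l.temp}
Suppose that we have bounds for $\theta$ in $L^\infty(0,T;L^1)$, for $\vv$ in $L^\infty(0,T;L^2)$, for $\theta^{-\beta/2}$ and $(1+\theta)^{\frac{1-\lambda}2}$ in $L^2(0,T;W^{1,2})$, and for $\sigma$ in $L^1(\Omega_T)$. Then $\theta^{\frac53-\lambda}$ and $\theta^{\frac76-\lambda}|\vv|$ are bounded in $L^1(\Omega_T)$, and $J$ is bounded in $L^q(\Omega_T)$ for some $q\in(1,2)$.
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{h1} and \eqref{h2} with $g=1+\theta$. As $\lambda<\eps_0$ and $\theta^{-\beta}$ is bounded in $L^1(\Omega_T)$, the weight $\omega(\theta)$ is bounded in $L^a(\Omega_T)$ for some $a>1$. The proof of Lemma~\ref{l.point} shows that $|J|^2\le C\omega(\theta)\big(\sigma+|\na(1+\theta)^{\frac{1-\lambda}2}|^2\big)$. We may therefore take $q=2a/(a+1)$.
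\end{proof}

Since $\frac76-\lambda>1$, the lemma makes $e\vv$ uniformly integrable, whatever the value of $r$.

\subsection{Estimates for the chemical potential}
The gradient of $\vz$ differs from $Y$ by $\theta^{-1}\hat z\otimes\na\varphi$, and we have no integral bound for $\theta^{-1}$ when $\beta<1$. We therefore define gradients and traces through truncations, in the spirit of \cite{B6}.

Let $\mathscr T$ be the set of measurable $w:\Omega_T\cup\Gamma\to\W$ with the following property: for every $B\in C_c^1(\W)$, the function $B(w)$ belongs to $L^2(0,T;W^{1,2}(\Omega))$, and its trace is $B(w|_\Gamma)$. For compact $\K\subset\W$ we define $\na w:=\na B(w)$ on $\{w\in\K\}$, where $B$ is any compactly supported $C^1$ map that equals the identity near $\K$. This does not depend on $B$, since the gradients of two Sobolev functions agree a.e.\ where the functions agree. The chain rule holds for the same reason.

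If $\na\vz$ and $\na\ln\theta$ are integrable, then $\na\vz$ is the usual weak gradient for a.a.\ $t$. Indeed, for a smooth cut-off function $\chi$, the functions $\vz\,\chi(|\vz|/N)\chi(N^{-1}\ln\theta)$ converge a.e.\ as $N\to\infty$, and their gradients converge in $L^1$. By \eqref{p2}, this is the situation under the assumptions of the theorems of \cite{BPZ}.

\begin{lemma}\label{l.comp}
Let $w^k\in L^2(0,T;W^{1,2})$, where each $\theta^k$ is bounded and bounded away from zero. Assume that, uniformly in $k$,
\begin{itemize}
\item[(i)] $\ln\theta^k$ is bounded in $L^2(0,T;W^{1,2})$, $\theta^k$ in $L^{3/2}(\Omega_T)$, and $\sqrt d\,\vz^{\,k}$ in $L^2(\Gamma)$;
\item[(ii)] $\int_{\{|\ln\theta^k|\le\ell\}}|\na\vz^{\,k}|^2\le C(\ell)$ for every $\ell>0$;
\item[(iii)] the map $t\mapsto U^k(t)$ has bounded variation in $(W^{1,\infty}(\Omega))^*$.
\end{itemize}
Then there is $w\in\mathscr T$ such that, along a subsequence, $w^k\to w$ a.e.\ in $\Omega_T$ and a.e.\ on $\Gamma$, $U^k\to U$ in $L^1(\Omega_T)$, and
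\begin{equation}\label{wgrad}
B(w^k)\na w^k\rightharpoonup B(w)\na w\quad\text{in }L^2(\Omega_T)\quad\text{for all }B\in C_c(\W).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the values of $w^k$ do not escape.} For $N,\ell\ge1$ let
\[
g^k=\min\{|\vz^{\,k}|/N,1\}\,\big(1-|\ln\theta^k|/\ell\big)_+ .
\]
By (i) and (ii),
\[
\int_{\Omega_T}|\na g^k|^2+\int_\Gamma d\,(g^k)^2\le C(\ell)N^{-2}+C\ell^{-2}.
\]
By \eqref{poinc}, a bound of the same form holds for the squared norms of $g^k$ in $L^2(\Omega_T)$ and $L^2(\Gamma)$. We have $g^k\ge\frac12$ where $|\vz^{\,k}|\ge N$ and $|\ln\theta^k|\le\ell/2$. The set where $|\ln\theta^k|>\ell/2$ has measure at most $C\ell^{-2}$, both in $\Omega_T$ and in $\Gamma$. Choosing first $\ell$ and then $N$, we find for each $\eps>0$ a compact set $\K_\eps\subset\W$ with
\begin{equation}\label{tight}
|\{w^k\notin\K_\eps\}\cap\Omega_T|+|\{w^k\notin\K_\eps\}\cap\Gamma|\le\eps\quad\text{for all }k .
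\end{equation}

\emph{Step 2: convergence in $\Omega_T$.} By (i) and (ii), $B(w^k)$ is bounded in $L^2(0,T;W^{1,2})$ for each $B\in C^1_c(\W)$. Choose a vector-valued $B$ with $|B(w)-U(w)|\le\eps$ on $\K_\eps$ and $|B(w)|\le1+|U(w)|$ on $\W$. As $|U^k|\le C(1+\theta^k)$, we obtain $\|U^k-B(w^k)\|_{L^1(\Omega_T)}\le C\eps^{1/3}$ for $\eps<1$. Consequently, for $\Omega'\Subset\Omega$, the spatial mollifications of $U^k$ approximate $U^k$ in $L^1((0,T)\times\Omega')$, uniformly in $k$. For a fixed mollifier they are bounded in $BV((0,T)\times\Omega')$ by (iii), and so they are precompact in $L^1$. Since $U^k$ is uniformly integrable, a subsequence converges to some $U$ in $L^1(\Omega_T)$ and a.e. By \eqref{tight} and Fatou's lemma, $U$ lies in the compact set $U(\K_\eps)$ outside a set of measure at most $\eps$. Thus $U\in G\times(0,\infty)$ a.e., and $w^k\to w:=-s'(U)$ a.e.

\emph{Step 3: traces and gradients.} For $B\in C_c^1(\W)$ we now have $B(w^k)\to B(w)$ strongly in $L^2(\Omega_T)$ and weakly in $L^2(0,T;W^{1,2})$. By \eqref{poinc}, the traces converge strongly in $L^2(\Gamma)$. Taking $B$ equal to the identity on $\K_\eps$, we see that $w^k|_\Gamma$ is a Cauchy sequence in measure. Its limit takes values in $\W$ by \eqref{tight}, and so $w\in\mathscr T$. Finally, for $B\in C_c(\W)$ we have $B(w^k)\na w^k=B(w^k)\na\widetilde B(w^k)$, where $\widetilde B\in C_c^1$ is the identity near the support of $B$. The first factor converges boundedly a.e.\ and the second weakly, which gives \eqref{wgrad}.
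\end{proof}

\section{Weak solutions, main results}\label{s.main}

\subsection{Types of solutions}
In the following definitions $J$, $R$, $\cS$, $\gamma$ and $q_\Gamma$ are given by the constitutive relations of Section 2.

\begin{definition}\label{d.var}
We call $(\cc,\vv,e,\varphi)$ a \emph{variational energy solution} if the following conditions hold.
\begin{itemize}
\item[(a)] We have $w\in\mathscr T$, so that $\cc\in G$ and $\theta>0$ a.e. Moreover $\varphi=\varphi[\cc\,]$ and
\begin{gather*}
\cc,\vv\in C_{weak}([0,T];L^2),\qquad \vv\in L^r(0,T;X_r),\qquad e\in L^\infty(0,T;L^1),\\
\ln\theta,\ \theta^{-\beta/2},\ (1+\theta)^{\frac{1-\lambda}2}\in L^2(0,T;W^{1,2}),\\
\sigma\in L^1(\Omega_T),\qquad\gamma|\vv|^2+d|\vz|^2+\overline\kappa u^2\in L^1(\Gamma).
\end{gather*}
\item[(b)] There is a finite measure $\mu\ge0$ on $[0,T)\times\overline\Omega$ such that, for all Lipschitz $\psi:\overline{\Omega_T}\to V\times\R$ with $\psi(T)=0$,
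\begin{multline}\label{w.U}
\int_{\Omega_T}\big[U\cdot\pa_t\psi+(U\otimes\vv):\na\psi+J:\na_\varphi\psi+R\cdot\psi\big]\\
+\int\psi_e\,{\rm d}\mu+\int_\Omega U^0\cdot\psi(0)=\int_\Gamma q_\Gamma\cdot\psi .
\end{multline}
\item[(c)] For all Lipschitz $\vy$ with $\vy(t)\in X_r$ and $\vy(T)=0$,
\begin{equation}\label{w.v}
\int_{\Omega_T}\big[\vv\cdot\pa_t\vy+(\vv\otimes\vv-\cS):\na\vy-Q\na\varphi\cdot\vy\big]+\int_\Omega\vv^0\cdot\vy(0)=\int_\Gamma\gamma\vv\cdot\vy .
\end{equation}
\item[(d)] Let $\mathscr E=\int_\Omega E+\frac12\int_{\pa\Omega}\lambda^\Gamma\varphi^2$, with $\mathscr E(0)$ computed from the data. For a.a.\ $t$,
\begin{equation}\label{w.E}
\mathscr E(t)+\int_{\Gamma_t}\big(\gamma|\vv|^2+\varphi\,\zz\cdot\vec q_{c\Gamma}+q_{e\Gamma}\big)\le\mathscr E(0).
\end{equation}
\end{itemize}
The solution is \emph{admissible} if, for every $\rho\in\mathscr P$ and a.a.\ $t$,
\begin{equation}\label{w.s}
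\int_\Omega\big[s_\rho(U(t))-s_\rho(U^0)\big]\ge-\int_{\Omega_t}\big[J:\na_\varphi w_\rho+R\cdot w_\rho\big]+\int_{\Gamma_t}q_\Gamma\cdot w_\rho .
\end{equation}
\end{definition}

The integrals in \eqref{w.U} exist by Lemma~\ref{l.temp}. The integrands on the right of \eqref{w.s} have integrable lower bounds by \eqref{Jw}, \eqref{p1}, \eqref{bdry} and the inequality $R\cdot w_\rho\le0$. For $\rho=0$, inequality \eqref{w.s} is the second law of thermodynamics in integrated form.

Condition (b) contains the species equations and the internal energy inequality, so (b)--(d) are the relations required in \cite[Definition 2]{BPZ}. That definition also lists Sobolev regularity of $e$ and $1/e$, and weak continuity of $e$ in time. We do not assert these properties. We express regularity through $\theta$, which is what the estimates of \cite{BPZ} and ours control, and $e$ jumps whenever $\mu$ charges a time slice.

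\begin{definition}\label{d.weak}
A variational energy solution is a \emph{weak internal energy solution} if $\mu=0$. It is a \emph{weak total energy solution} if \eqref{eq.v} holds in distributions with an integrable pressure, $\mathbf F\in L^1(\Omega_T)$, and for all Lipschitz $\eta$ with $\eta(T)=0$
\begin{equation}\label{w.Eloc}
\int_{\Omega_T}(E\pa_t\eta+\mathbf F\cdot\na\eta)+\int_\Omega E(0)\eta(0)=\int_\Gamma\big(\gamma|\vv|^2+\varphi\,\zz\cdot\vec q_{c\Gamma}+q_{e\Gamma}+\lambda^\Gamma\varphi\,\pa_t\varphi\big)\eta .
\end{equation}
\end{definition}

\begin{definition}
A \emph{strong solution} is a pair of Lipschitz functions $w:\overline{\Omega_T}\to\W$ and $\vv$, with $\vv(t)\in X_r$, such that the following holds for a.a.\ $t$ with $\varphi=\varphi[\cc\,]$. Identity \eqref{str.U} is satisfied for all $\psi\in W^{1,2}(\Omega;V\times\R)$, and
\begin{equation}\label{str.v}
\int_\Omega\big[(\pa_t\vv+(\vv\cdot\na)\vv+Q\na\varphi)\cdot\vy+\cS:\cD\vy\big]+\int_{\pa\Omega}\gamma\vv\cdot\vy=0\quad\text{for all }\vy\in X_r .
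\end{equation}
\end{definition}

\subsection{Main results}

\begin{theorem}\label{T1}
Let $r>\frac65$ and $0\le\beta\le2$, and assume (A1)--(A6). Then there exists an admissible variational energy solution. If $r>\frac85$ or $\gamma\equiv0$, it satisfies \eqref{w.E} with equality.
\end{theorem}

\begin{theorem}\label{T2}
The solution constructed in Theorem~\ref{T1} is a weak total energy solution if $r>\frac95$. It is also a weak internal energy solution if $r\ge\frac{11}5$.
\end{theorem}

For uniqueness we need more than continuity of the coefficients.

\smallskip\noindent{\bf Hypothesis (A7): regularity of the constitutive laws}\newline
The entropy $s$ is of class $C^3$ on $G\times(0,\infty)$ and has a negative definite Hessian. The functions $A,\vec r,\gamma,\mathfrak D,\kappa_\Gamma$ are locally Lipschitz in $w$, uniformly in $x$. The functions $\vz^{\,\Gamma}$ and $1/\theta^\Gamma$ are bounded, and either $\gamma\equiv0$ or $\inf\gamma>0$. Finally, with $\Pi=(\cS^*(w,\cD)-\cS^*(w,\cB)):(\cD-\cB)$, we have
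\begin{equation}\label{A7}
\begin{aligned}
|\cS^*(w,\cD):\cD-\cS^*(\bar w,\cB):\cB|&\le C\big(|w-\bar w|+\Pi^{1/2}\big),\\
|(\cS^*(w,\cB)-\cS^*(\bar w,\cB)):(\cD-\cB)|&\le C|w-\bar w|\,\Pi^{1/2},
\end{aligned}
\end{equation}
when $w,\bar w,\cD,\cB$ range over compact sets, on which $C$ may depend.

\smallskip
Condition \eqref{A7} holds for all power laws $\cS^*=g(w)(a+|\cD|^2)^{\frac{r-2}2}\cD$ with $r>1$, $a\ge0$ and $g$ positive and locally Lipschitz. Indeed, $\Pi$ is then locally comparable to $(a+|\cD|^2+|\cB|^2)^{\frac{r-2}2}|\cD-\cB|^2$.

\begin{theorem}\label{T3}
Let $r>1$ and $0\le\beta\le2$, and assume (A1)--(A7). If a strong solution exists on $[0,T]$, then every admissible variational energy solution with the same data coincides with it.
\end{theorem}

For $r\le\frac65$ we obtain a weaker statement. An \emph{admissible measure-valued solution} is defined as in Definition~\ref{d.var}, with two changes. First, $\cS$ and $\cS:\cD\vv$ are replaced by the averages of $\cS^*(w,\cD)$ and $\cS^*(w,\cD):\cD$ with respect to a Young measure in $\cD$, which has barycentre $\cD\vv$ and an integrable $r$-th moment. Second, $\vv\otimes\vv$ in \eqref{w.v} and $|\vv|^2$ in $\mathscr E(t)$ are replaced by $\vv\otimes\vv+\mathcal R$ and $|\vv|^2+\operatorname{tr}\mathcal R$. Here $\mathcal R(t)$ is a bounded, weakly-$*$ measurable family of positive semidefinite matrix measures on $\overline\Omega$, and the test functions in \eqref{w.v} are of class $C^1$.

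\begin{theorem}\label{T4}
Let $1<r\le\frac65$ and $0\le\beta\le2$, and assume (A1)--(A6). Then there exists an admissible measure-valued solution. If (A7) holds and there is a strong solution with the same data and with velocity in $C^1(\overline{\Omega_T})$, then $\mathcal R=0$ and $(\cc,\vv,e,\varphi)$ is that strong solution.
\end{theorem}

Two questions are not settled here. We do not know whether the defects in Theorem~\ref{T4} can be removed for arbitrary data. To our knowledge this is open even for a single isothermal fluid, if the energy inequality is required. Also, as in \cite{BPZ}, we obtain no local entropy inequality, because our estimates do not make the entropy flux integrable. Theorem~\ref{T3} shows that weak--strong uniqueness does not need it.

\subsection{Known results}
Ionized non-Newtonian mixtures without thermal cross effects were analysed in \cite{Rou}, and thermal cross effects were included in \cite{BH}, in both cases for $r\ge\frac{11}5$. The closest work is \cite{BPZ}, from which we take the model and the three types of weak solution. Its three existence theorems concern $r>\frac32$, $r>\frac95$ and $r\ge\frac{11}5$, and all of them assume $\beta>1$ and the lower bound on $M$. It is remarked there that $r>\frac65$ could be reached by letting the conductivity grow at high temperatures. Theorem~\ref{T1} needs no such change of the model. Maxwell--Stefan--Fourier systems without flow and charge are treated in \cite{GJ}, with conductivity comparable to $1+\theta^2$ and including weak--strong uniqueness. The paper \cite{Ge} treats the conductivity $\theta^\alpha$ with a purely conductive heat flux. The mobilities in these two papers degenerate with the concentrations, which is allowed neither in \cite{BPZ} nor here.

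For a single isothermal fluid the range $r>\frac65$ is due to \cite{DRW}; see also \cite{BDS}. Generalized solutions below that range are studied in \cite{AF}. For a single heat conducting fluid, the total energy formulation for $r>\frac95$ and the construction of the pressure come from \cite{BMR}. The papers \cite{ABL,ABK} reach $r>\frac65$ by replacing the internal energy inequality with an entropy inequality. In \cite{ABL} the internal energy inequality is obtained for $r>\frac95$, and an estimate related to \eqref{h2} is used for powers of $\theta$ below one.

The test functions $\rho_N$ go back to \cite{BG}, and time discretization in entropy variables is used systematically in \cite{Ju}. The relative entropy method was applied to heat conducting fluids in \cite{FN,GP}. For reaction-diffusion systems it was combined with truncations in \cite{Fi,Ho}.

\section{Proof of the main theorems}

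Subsections \ref{ss.app}--\ref{ss.lim} apply to every $r>1$.

\subsection{Approximate problem}\label{ss.app}
Fix an integer $k\ge2$, and put $\tau=T/k$ and $t_j=j\tau$. Let $\xi_k(y)=\min\{1,(2-y/k)_+\}$. Let $\chi_k:(0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[\frac1k,k]$ and equal to $0$ outside $(\frac1{2k},2k)$. Define
\begin{gather*}
A_k=\chi_k(\theta)A+(1-\chi_k(\theta))\operatorname{diag}(\mathrm{Id},\kappa\theta^2),\\
\na^k_\varphi\psi=\big(\na\psi_c-\chi_{2k}(\theta)\psi_e\,\hat z\otimes\na\varphi,\ \na\psi_e\big).
\end{gather*}
The matrix $A_k$ satisfies (A4) with $M_k=\chi_kM+1-\chi_k$ and with constants independent of $k$. Hence Lemmas \ref{l.point} and \ref{l.temp} apply to $A_k$ and $\na^k_\varphi$. We project the last component of $w^\Gamma$ onto $[-k,-\frac1k]$. By \eqref{ell}, the modified $w^\Gamma$ is dominated by a fixed function in $L^2(\pa\Omega)$. We start from $U_0=(\cc^{\,0},e_0)$, where $e_0$ is $e^0$ truncated so that its temperature lies in $[\frac1k,k]$.

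Suppose that $w_{j-1}$, $\varphi_{j-1}=\varphi[\cc_{j-1}]$ and $\vv^k(t_{j-1})$ are known, where $\vv^k(0)=\vv^0$. We first solve, on $(t_{j-1},t_j)$,
\begin{equation}\label{a.v}
\langle\pa_t\vv^k,\vy\rangle+\mathscr F^k(\vy)=0\quad\text{for all }\vy\in X_r,
\end{equation}
where
\[
\mathscr F^k(\vy)=\int_\Omega\big[\big(\cS^k-\xi_k(|\vv^k|^2)\vv^k\otimes\vv^k\big):\na\vy+Q_{j-1}\na\varphi_{j-1}\cdot\vy\big]+\int_{\pa\Omega}\gamma^k\vv^k\cdot\vy .
\]
Here $\cS^k=\cS^*(w_{j-1},\cD\vv^k)$ and $\gamma^k=\gamma(w_{j-1})\xi_k(|\vv^k|^2)$, except that $\gamma^k=0$ for $j=1$.

Let $\vv_j$ be the time average of $\vv^k$ over $(t_{j-1},t_j)$. Let $f_j\ge0$ be the time average of $\cS^k:\cD\vv^k$, truncated from above at a level so high that the error in $L^1(\Omega)$ is at most $1/k$. We then look for $w_j\in W^{1,2}(\Omega;V\times\R)$ with $\frac1{4k}\le\theta_j\in L^\infty(\Omega)$ such that, for all $\psi\in W^{1,2}(\Omega;V\times\R)$,
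\begin{multline}\label{a.U}
\int_\Omega\Big[\frac{U_j-U_{j-1}}\tau\cdot\psi-(U_j\otimes\vv_j):\na\psi+A_k(w_j)\na^k_{\varphi_j}w_j:\na^k_{\varphi_j}\psi\Big]+\int_{\pa\Omega}q_{\Gamma,j}\cdot\psi\\
=\int_\Omega\big[\vec r(w_j)\cdot\psi_c+f_j\psi_e\big].
\end{multline}
Here $\varphi_j=\varphi[\cc_j]$, and $q_{\Gamma,j}$ and $\chi_{2k}$ are evaluated at $w_j$ and $\varphi_j$.

\subsection{Solvability of the approximate problem}
Problem \eqref{a.v} is solved by the Galerkin method. The convective and boundary terms are bounded continuous functions of $\vv^k$ and of its trace, so they converge by the Aubin--Lions lemma and \eqref{poinc}. The limit lies in $L^r(t_{j-1},t_j;X_r)$ and its time derivative lies in the dual space. It is therefore continuous in $L^2$ and is an admissible test function, and Minty's argument identifies the stress.

The convective term does no work. Indeed, for $\vv\in X_r$ we have $2\xi_k(|\vv|^2)(\vv\otimes\vv):\na\vv=\Div(\Xi(|\vv|^2)\vv)$, where $\Xi$ is the primitive of $\xi_k$ that vanishes at infinity. Hence
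\begin{equation}\label{a.kin}
\frac{\rm d}{{\rm d}t}\frac{\|\vv^k\|_2^2}2+\int_\Omega\cS^k:\cD\vv^k+\int_{\pa\Omega}\gamma^k|\vv^k|^2=-\int_\Omega Q_{j-1}\na\varphi_{j-1}\cdot\vv^k .
\end{equation}

To solve \eqref{a.U}, choose $\Theta\ge4k$ so large that the energy at temperature $\Theta$ is at least $\|e_{j-1}+\tau f_j\|_\infty$. Given $\widetilde w\in W^{1,2}(\Omega;V\times\R)$, project its last component onto $[-4k,-1/\Theta]$. Evaluate $U_j$, $\varphi_j$, $A_k$, $\chi_{2k}$, $\mathfrak D$, $\kappa_\Gamma$ and $\vec r$ at the projected function. Then \eqref{a.U} becomes a linear problem for $w$, whose bilinear form and right-hand side are bounded independently of $\widetilde w$.

The form is also uniformly coercive. Its value at $(\psi,\psi)$ controls
\[
\|\na_\varphi^k\psi\|_2^2+\int_{\pa\Omega}\big(d|\psi_c|^2+\overline\kappa\psi_e^2\big).
\]
By \eqref{poinc} and \eqref{ell}, this controls first $\|\psi_e\|_{1,2}^2$ and then $\|\psi_c\|_{1,2}^2$. The Lax--Milgram lemma gives a map $\widetilde w\mapsto w$ into a fixed ball of $W^{1,2}$. This map is weakly sequentially continuous, by compactness of the embedding and of the trace. The Schauder--Tychonoff theorem gives a fixed point $w_j$.

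It remains to remove the projection. Test with $(0,\eta)$, where $\eta=(u_j+1/\Theta)_+$ or $\eta=\min\{u_j+4k,0\}$. On $\{\eta\ne0\}$ both cut-off functions vanish and $e_j$ is constant. In particular the convective term is zero. By the choice of $\Theta$ and the bound $\theta_{j-1}\ge\frac1{4k}$, we have $(e_j-e_{j-1}-\tau f_j)\eta\ge0$. The boundary integrand is at least $\kappa_\Gamma\eta^2$. Thus $\int_\Omega\kappa\theta_j^2|\na\eta|^2+\int_{\pa\Omega}\kappa_\Gamma\eta^2\le0$, and $\eta=0$. So $\frac1{4k}\le\theta_j\le\Theta$, and $w_j$ solves \eqref{a.U}.

\subsection{Uniform estimates}\label{ss.unif}
On $(t_{j-1},t_j]$ we put $w^k=w_j$, $w^k_-=w_{j-1}$, $\hat\vv^k=\vv_j$ and $f^k=f_j$. The functions $U^k$, $\theta^k$, $\varphi^k$, $J^k$, $q^k_\Gamma$, $\sigma^k$ and $\sigma^k_\rho$ are computed from $w^k$, with the modified coefficients.

From \eqref{a.kin}, \eqref{ell}, (A3) and Korn's inequality we get
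\begin{equation}\label{u.v}
\sup_t\|\vv^k\|_2^2+\int_0^T\big(\|\vv^k\|_{1,r}^r+\|\cS^k\|_{r'}^{r'}+\|f^k\|_1\big)+\int_\Gamma\gamma^k|\vv^k|^2\le C .
\end{equation}
Next we test \eqref{a.U} with $(w_j)_\rho$, where $\rho\in\mathscr P$. The convective term is the integral of $\vv_j$ against the gradient of a $W^{1,2}$ function, and so it vanishes. Using the concavity of $s_\rho$ and summing over the steps, we obtain
\begin{multline}\label{a.s}
\int_\Omega\big[s_\rho(U_j)-s_\rho(U_0)\big]\ge\int_{\Omega_{t_j}}\big[\sigma^k_\rho-\chi_{2k}(\theta^k)\rho(\theta^k)\,\qc^k:(\hat z\otimes\na\varphi^k)\big]\\
+\int_{\Omega_{t_j}}\Big[\Big(\frac1{\theta^k}+\rho(\theta^k)\Big)f^k-\vec r(w^k)\cdot\vz^{\,k}\Big]+\int_{\Gamma_{t_j}}q_\Gamma^k\cdot w^k_\rho .
\end{multline}

For the energy we test \eqref{a.U} with $(\varphi_j\hat z,1)$. The Poisson equation gives
\[
\int_\Omega(Q_j-Q_{j-1})\varphi_j\ge W_j-W_{j-1},\qquad W_j:=\frac12\|\na\varphi_j\|_2^2+\frac12\int_{\pa\Omega}\lambda^\Gamma\varphi_j^2 .
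\]
The reaction term vanishes, and the convective term is bounded by \eqref{u.v}. The diffusion term equals $-(1-\chi_{2k})\qc^k:(\hat z\otimes\na\varphi^k)$. Where it is nonzero we have $\chi_k=0$, and hence $|\qc^k|^2\le\sigma^k$. Combining the resulting inequality with \eqref{a.s} for $\rho=0$, we find
\[
\int_\Omega\big[e_j-s(U_j)\big]+\int_{\Omega_{t_j}}\sigma^k+\int_{\Gamma_{t_j}}q_\Gamma^k\cdot\big(w^k+(\varphi^k\hat z,1)\big)\le C+C\int_{\Omega_{t_j}}\sqrt{\sigma^k}.
\]
By (A1), $-C\le s(U)\le C+e/2$. Together with \eqref{bdry} this gives
\begin{equation}\label{u.1}
\sup_t\|e^k\|_1+\int_{\Omega_T}\sigma^k+\int_\Gamma\big(d|\vz^{\,k}|^2+\overline\kappa|u^k|^2+|q^k_\Gamma|^2\big)\le C .
\end{equation}
We have $(\ln\theta)_-+\theta^{-\beta/2}\le C(1+|u|)$ and $(\ln\theta)_+^2\le C(1+e)$. Therefore \eqref{p2} and \eqref{poinc} bound $\ln\theta^k$ and $(\theta^k)^{-\beta/2}$ in $L^2(0,T;W^{1,2})$.

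Now we use \eqref{a.s} with $\rho=\rho_1$. By \eqref{h1}, Lemma~\ref{l.point}, \eqref{bdry} and \eqref{u.1},
\[
\int_{\Omega_T}(1+\theta^k)^{\frac53-\lambda}\le C+C\int_{\Omega_T}\sigma^k_{\rho_1}\le C+C\int_{\Omega_T}|\qc^k|\le C+C\int_{\Omega_T}(\theta^k)^{\frac53-2\lambda}.
\]
These integrals are finite for each $k$, so Young's inequality bounds them uniformly. Thus $(1+\theta^k)^{\frac{1-\lambda}2}$ is bounded in $L^2(0,T;W^{1,2})$. Lemma~\ref{l.temp} yields, for some $q>1$,
\begin{equation}\label{u.2}
\int_{\Omega_T}\big[(\theta^k)^{\frac53-\lambda}+(\theta^k)^{\frac76-\lambda}|\hat\vv^k|+|J^k|^q\big]\le C .
\end{equation}

\subsection{Limit passage in the balances of species and internal energy}\label{ss.lim}
We pass to subsequences without further mention. Assumption (i) of Lemma~\ref{l.comp} has just been verified. Assumption (ii) follows from \eqref{p2} and \eqref{ell}, because $M_k\ge\min\{M,1\}$ is bounded below on compact sets of temperatures. Assumption (iii) follows from \eqref{a.U} together with \eqref{u.v}, \eqref{u.1} and \eqref{u.2}. Let $w\in\mathscr T$ be the limit, and let $\varphi=\varphi[\cc\,]$. By \eqref{ell}, $\varphi^k\to\varphi$ in $L^a(0,T;C^1(\overline\Omega))$ for all $a<\infty$. By continuity of translations, the delayed functions $w^k_-$ also converge to $w$ in measure on $\Omega_T$ and on $\Gamma$, and we may assume that they converge a.e.

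Equation \eqref{a.v}, estimate \eqref{u.v} and the Aubin--Lions lemma give $\vv^k\to\vv$ in $L^1(\Omega_T)$ and weakly in $L^r(0,T;X_r)$. By interpolation, $\vv^k$ is bounded in $L^{5r/3}(\Omega_T)$, and
\begin{equation}\label{c.v}
\vv^k\to\vv\quad\text{in }L^a(\Omega_T)\ \text{ for }a<\tfrac{5r}3,\qquad\vv^k\to\vv\quad\text{in }L^r(\Gamma).
\end{equation}
The averages $\hat\vv^k$ also converge to $\vv$ in $L^1(\Omega_T)$. By \eqref{u.2},
\[
\int_{\{\theta^k>N\}}e^k|\hat\vv^k|\le CN^{\lambda-\frac16}\qquad\text{for }N\ge1 .
\]
Vitali's theorem now gives $U^k\otimes\hat\vv^k\to U\otimes\vv$ in $L^1(\Omega_T)$.

Let $J$ be the weak limit of $J^k$ in $L^q$, and let $B\in C_c(\W)$. For large $k$ the cut-off functions equal $1$ on the support of $B$, so $B(w^k)J^k=-B(w^k)A(w^k)\na_{\varphi^k}w^k$. By \eqref{wgrad}, $B(w)J=-B(w)A(w)\na_\varphi w$. As $B$ is arbitrary, \eqref{flux} holds. The boundary fluxes are bounded in $L^2(\Gamma)$ and converge a.e., so they converge weakly to $q_\Gamma$.

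Finally, $f^k$ and $\cS^k:\cD\vv^k$ have the same weak-$*$ limit $\mathfrak m$ in the space of measures on $\overline{\Omega_T}$. We test the $j$-th equation \eqref{a.U} with $\psi(t_{j-1})$, where $\psi$ is smooth and $\psi(T)=0$, and we sum by parts. In the limit we obtain \eqref{w.U}, with $\mathfrak m$ in place of $\cS:\cD\vv+\mu$. Lipschitz test functions are reached by approximation. The integrability properties in Definition~\ref{d.var}(a) follow by lower semicontinuity; for $\sigma$ see Subsection~\ref{ss.ineq}.

\subsection{Limit passage in the momentum equation}\label{ss.mom}
Let $r>\frac65$, and let $\cS$ be the weak limit of $\cS^k$ in $L^{r'}(\Omega_T)$. By \eqref{c.v}, the convective term converges strongly in $L^a(\Omega_T)$ for some $a>1$. The functions $\gamma^k\vv^k$ are bounded in $L^2(\Gamma)$ and converge in measure to $\gamma\vv$. This gives \eqref{w.v}. The weak continuity of $\vv$ and $\cc$ follows from their equations.

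We identify $\cS$ as in \cite{BDS,BPZ}. Put $\cS_0^k=\cS^*(w,\cD\vv^k)$. The difference $\cS^k-\cS^k_0$ is bounded in $L^{r'}$ and tends to zero in measure, hence in $L^a$ for $a<r'$. The electric force converges strongly in $L^2(\Omega_T)$, so its error is the divergence of a null sequence in $L^2$. Therefore Lemma~\ref{l.BDS} applies on every cylinder $Z\Subset\Omega_T$, with
\[
\vy^k=\vv^k-\vv,\qquad\mathcal G_1^k=\cS_0^k-\cS,\qquad\mathcal K=\cS-\cS^*(w,\cD\vv).
\]
It shows that the nonnegative function $(\cS_0^k-\cS^*(w,\cD\vv)):(\cD\vv^k-\cD\vv)$ tends to zero in measure. By Egorov's theorem it tends to zero uniformly on sets $F\subset\Omega_T$ whose complements have arbitrarily small measure. Thus $\int_F\cS_0^k:\cD\vv^k\to\int_F\cS:\cD\vv$. Minty's argument on $F$ gives $\cS=\cS^*(w,\cD\vv)$.

By monotonicity, $\cS^k:\cD\vv^k\ge\cS^k:\cD\vv+\cS^*(w_-^k,\cD\vv):(\cD\vv^k-\cD\vv)$. Hence
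\begin{equation}\label{lsc}
\liminf_{k\to\infty}\int_{\Omega_T}g^k\,\cS^k:\cD\vv^k\ge\int_{\Omega_T}g\,\cS:\cD\vv\qquad\text{if }0\le g^k\le C\text{ and }g^k\to g\text{ a.e.}
\end{equation}
In particular $\mu:=\mathfrak m-\cS:\cD\vv$ is nonnegative, which proves (b).

\subsection{Energy and entropy inequalities; proof of Theorem \ref{T1}}\label{ss.ineq}
We begin with an identity that holds whenever (a) and (b) do. Test functions $(\eta\hat z,0)$ in \eqref{w.U} give the charge balance, and hence $\pa_tQ\in L^q(0,T;(W^{1,q'})^*)$. Consequently $\pa_t\varphi\in L^q(0,T;W^{1,q})$. We may therefore test the charge balance with $\varphi\eta$, where $\eta$ is Lipschitz and $\eta(T)=0$. The result is
\begin{multline}\label{elec}
\int_{\Omega_T}\Big[\frac{|\na\varphi|^2}2\pa_t\eta+\varphi(\mathbf j-\na\pa_t\varphi)\cdot\na\eta+\eta\,\mathbf j\cdot\na\varphi\Big]+\int_\Omega\frac{|\na\varphi(0)|^2}2\eta(0)\\
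=\int_\Gamma\big(\lambda^\Gamma\pa_t\varphi+\zz\cdot\vec q_{c\Gamma}\big)\varphi\eta .
\end{multline}
Take $\eta=\eta(t)$ and add \eqref{w.U} with $\psi=(0,\eta)$. This shows that \eqref{w.E} is equivalent to
\begin{equation}\label{kin}
\frac{\|\vv(t)\|_2^2}2+\int_{\Omega_t}\big(\cS:\cD\vv+Q\na\varphi\cdot\vv\big)+\mu_t+\int_{\Gamma_t}\gamma|\vv|^2\le\frac{\|\vv^0\|_2^2}2,
\end{equation}
where $\mu_t=\mu([0,t]\times\overline\Omega)$. Equality holds in one of them exactly when it holds in the other.

To prove \eqref{kin}, multiply \eqref{a.kin} by a nonincreasing Lipschitz function of time that vanishes at $T$. Integrate and let $k\to\infty$, using Fatou's lemma on $\Gamma$. Only the boundary term can produce an inequality, and it is absent if $\gamma\equiv0$. If $r>\frac85$, then $r'<\frac{5r}3$. In this case \eqref{c.v} and the trace estimate $\int_{\pa\Omega}|\vy|^2\le C\|\vy\|_{r'}\|\vy\|_{1,r}$ give $\vv^k\to\vv$ in $L^2(\Gamma)$, and equality holds again.

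It remains to prove \eqref{w.s}. Take $t$ such that $U^k(t)\to U(t)$ in $L^1(\Omega)$, and use \eqref{a.s} with $t\in(t_{j-1},t_j]$. The left side converges, and so does the term that is linear in $\qc^k$. The reaction and boundary terms are handled by Fatou's lemma and \eqref{bdry}.

For the term with $f^k$, let $g^k=\min\{N,1/\theta^k+\rho(\theta^k)\}$ on $\Omega_{t_j}$ and $g^k=0$ elsewhere. This function is constant in time on each step. Replacing $f^k$ by $\cS^k:\cD\vv^k$ therefore changes $\int g^kf^k$ by at most $NT/k$. We apply \eqref{lsc} and then let $N\to\infty$.

Lastly, let $B\in C_c(\W;[0,1])$. Since $\sigma_\rho$ is a nonnegative quadratic form with continuous coefficients, \eqref{wgrad} gives
\[
\liminf_{k\to\infty}\int_{\Omega_{t_j}}\sigma_\rho^k\ge\liminf_{k\to\infty}\int_{\Omega_t}B(w^k)^2\sigma_\rho^k\ge\int_{\Omega_t}B(w)^2\sigma_\rho .
\]
Letting $B$ increase to $1$, we obtain $\sigma\in L^1(\Omega_T)$ and \eqref{w.s}. Theorem~\ref{T1} is proved.

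\subsection{The cases $r>\frac95$ and $r\ge\frac{11}5$; proof of Theorem \ref{T2}}
Let $r>\frac95$. Following \cite{BMR}, we define $p^k(t)$ with zero mean by
\[
\int_\Omega p^k\Delta g=\mathscr F^k(\na g)\qquad\text{for all }g\in W^{2,r}(\Omega)\text{ with }\na g\cdot\nu=0 .
\]
By the $W^{2,a}$ theory of the Neumann problem, $p^k\in L^{r'}(\Omega_T)$. Moreover, $p^k$ is the sum of three sequences that are bounded in $L^{r'}(\Omega_T)$, $L^{5r/6}(\Omega_T)$ and $L^2(\Omega_T)$. They come from the stress, the convection and the remaining terms, respectively. By the Helmholtz decomposition,
\[
\langle\pa_t\vv^k,\vy\rangle+\mathscr F^k(\vy)=\int_\Omega p^k\Div\vy\qquad\text{for all }\vy\in W^{1,r}\text{ with }\vy\cdot\nu=0 .
\]
In particular \eqref{eq.v} holds with the weak limit $p$ of $p^k$.

Now take $\vy=\eta\vv^k$. The convective term produces the flux $\big(\xi_k(|\vv^k|^2)|\vv^k|^2-\frac12\int_0^{|\vv^k|^2}\xi_k\big)\vv^k$. The exponents $2$, $3$, $r$ and $(5r/6)'$ are all smaller than $5r/3$, and the traces converge in $L^2(\Gamma)$. Hence every term converges, and
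\begin{multline*}
\int_{\Omega_T}\Big[\frac{|\vv|^2}2\pa_t\eta+\Big(\Big(\frac{|\vv|^2}2+p\Big)\vv-\cS\vv\Big)\cdot\na\eta-\eta\,Q\na\varphi\cdot\vv\Big]+\int_\Omega\frac{|\vv^0|^2}2\eta(0)\\
=\int\eta\,{\rm d}\mathfrak m+\int_\Gamma\gamma|\vv|^2\eta .
\end{multline*}
Adding \eqref{elec} and \eqref{w.U} with $\psi=(0,\eta)$, we get \eqref{w.Eloc}.

If $r\ge\frac{11}5$, then $\frac{5r}6\ge r'$, so $\pa_t\vv^k$ is bounded in $L^{r'}(0,T;X_r^*)$. The limit of \eqref{a.v} can then be tested with $\vv$. This gives \eqref{kin} with equality and without $\mu_t$. Comparing it with \eqref{kin} itself, we conclude that $\mu=0$.

\subsection{Weak--strong uniqueness; proof of Theorem \ref{T3}}\label{ss.ws}
Quantities belonging to the strong solution carry a bar, and constants may depend on that solution.

\subsubsection{The relative entropy}
Choose a compact set $\K\subset\W$ whose interior contains the range of $\bar w$. Choose $N\ge1$ with $1/N<\theta<N$ on $\K$, and $\chi\in C^1_c(\W;[0,1])$ equal to $1$ near $\K$. Put $\rho=\rho_N$ and
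\[
a=w_\rho-\bar w_\rho,\qquad\psi=\chi(w)(w-\bar w),\qquad\mathfrak h=s_\rho(\bar U)-s_\rho(U)-\bar w_\rho\cdot(U-\bar U).
\]
Then $\psi\in L^2(0,T;W^{1,2})$, and $a=\psi=w-\bar w$ where $w\in\K$. The function $s_\rho$ is concave, and its Hessian is negative definite near the range of $\bar U$. Hence $\mathfrak h\ge c\min\{|U-\bar U|,|U-\bar U|^2\}$, and so
\begin{equation}\label{coer}
\mathfrak h\ge c|w-\bar w|^2\ \text{ if }w\in\K,\qquad\mathfrak h\ge c(1+\theta)\ \text{ if }w\notin\K .
\end{equation}
Using Taylor's formula on $\K$ and \eqref{coer}, we get
\begin{equation}\label{tay}
|\psi+s''(\bar U)(U-\bar U)|\le C\mathfrak h\quad\text{a.e.\ in }\Omega_T .
\end{equation}
Let $C_0=\sup(1/\bar\theta)+\sup\rho$ and $K=2C_0+2$. Define
\[
H(t)=\int_\Omega\Big(\mathfrak h+\frac K2|\vv-\bar\vv|^2\Big),\qquad D(t)=\int_{\{w(t)\in\K\}}|\na(w-\bar w)|^2+\int_{\{w(t)\notin\K\}}\sigma_\rho .
\]
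By \eqref{w.s}, $D\in L^1(0,T)$. By \eqref{ell},
\begin{equation}\label{phiH}
\|\cc-\bar{\cc}\,\|_2^2+\|\varphi-\bar\varphi\|_{1,2}^2\le CH .
\end{equation}

We combine \eqref{w.s} with \eqref{w.U} tested by $\bar w_\rho$ on $(0,t)$. We use $\pa_t(s_\rho(\bar U)+\bar w_\rho\cdot\bar U)=\bar U\cdot\pa_t\bar w$ and $\int_\Omega\bar U\cdot(\vv\cdot\na)\bar w=\int_\Omega\vv\cdot\na h(\bar w)=0$. For a.a.\ $t$ this gives
\[
\int_\Omega\mathfrak h(t)\le\int_{\Omega_t}\big[J:\na_\varphi a+R\cdot a-(U-\bar U)\cdot(\pa_t+\vv\cdot\na)\bar w\big]-\int_{\Gamma_t}q_\Gamma\cdot a+C_0\mu_t .
\]
Since $(\pa_t+\bar\vv\cdot\na)\bar w=-s''(\bar U)(\pa_t+\bar\vv\cdot\na)\bar U$, estimate \eqref{tay} implies
\[
-(U-\bar U)\cdot(\pa_t+\vv\cdot\na)\bar w\le-\psi\cdot(\pa_t+\bar\vv\cdot\na)\bar U+C\mathfrak h+C|U-\bar U||\vv-\bar\vv| .
\]
The integral of the first term on the right is given by \eqref{str.U} for the strong solution.

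Similarly, we combine \eqref{kin}, \eqref{w.v} tested by $\bar\vv$, and \eqref{str.v} tested by $\vv-\bar\vv$. The convective terms leave $((\vv-\bar\vv)\otimes(\vv-\bar\vv)):\na\bar\vv$, and the electric forces leave $(Q\na\varphi-\bar Q\na\bar\varphi)\cdot(\vv-\bar\vv)$. The integrals of both are bounded by $CH$. Therefore
\begin{multline*}
\frac{\|(\vv-\bar\vv)(t)\|_2^2}2+\int_{\Omega_t}(\cS-\bar\cS):(\cD\vv-\cD\bar\vv)+\mu_t\\
+\int_{\Gamma_t}(\gamma\vv-\bar\gamma\bar\vv)\cdot(\vv-\bar\vv)\le C\int_0^tH .
\end{multline*}
We add $K$ times this inequality to the previous one. Since $K\ge C_0$, the terms with $\mu$ can be dropped, and we arrive at
\begin{equation}\label{rel}
H(t)+\int_{\Omega_t}(I_1+I_2+I_3)+\int_{\Gamma_t}I_4\le C\int_0^tH+C\int_{\Omega_t}|U-\bar U||\vv-\bar\vv|,
\end{equation}
where
\begin{align*}
I_1&=\bar J:\na_{\bar\varphi}\psi-J:\na_\varphi a,\\
I_2&=\vec r(\bar w)\cdot\psi_c-\vec r(w)\cdot a_c,\\
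I_3&=K(\cS-\bar\cS):(\cD\vv-\cD\bar\vv)-a_e\,\cS:\cD\vv+\psi_e\,\bar\cS:\cD\bar\vv,\\
I_4&=q_\Gamma\cdot a-\bar q_\Gamma\cdot\psi+K(\gamma\vv-\bar\gamma\bar\vv)\cdot(\vv-\bar\vv).
\end{align*}

\subsubsection{Estimates of the four terms}
\emph{Diffusion.} Where $w\in\K$, put $Z=\na_\varphi(w-\bar w)$. Then
\begin{align*}
I_1&=AZ:Z+(A\na_\varphi\bar w-\bar A\na_{\bar\varphi}\bar w):Z+\bar J:(\na_{\bar\varphi}\psi-Z)\\
&\ge c|\na(w-\bar w)|^2-C|w-\bar w|^2-C|\na(\varphi-\bar\varphi)|^2 .
\end{align*}
Where $w\notin\K$, we note that $|\na w|\le C(1+\sqrt\sigma)$ if $w$ lies in the support of $\chi$. By \eqref{Jw}, \eqref{p1} and \eqref{p3},
\[
I_1\ge\sigma_\rho-C|J|-C(1+\sqrt\sigma)\ge\tfrac12\sigma_\rho-C\omega(\theta).
\]

\emph{Reactions.} Where $w\in\K$ we have $I_2\ge-C|w-\bar w|^2$. Elsewhere $I_2\ge-C$, because $\vec r$ is bounded and $\vec r\cdot\vz\le0$. Thus $I_2\ge-C\mathfrak h$.

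\emph{Viscosity.} By (A3) and Young's inequality, $(\cS-\bar\cS):(\cD\vv-\cD\bar\vv)\ge\frac12\cS:\cD\vv-C$. Since $a_e\le C_0$ and $\cS:\cD\vv\ge0$, the choice of $K$ gives $I_3\ge\cS:\cD\vv-C$. Hence $I_3\ge-C\mathfrak h$ where $w\notin\K$, and $I_3\ge0$ where $|\cD\vv|$ exceeds a fixed constant. On the remaining set we have $a_e=\psi_e=u-\bar u$. There \eqref{A7}, with $\cD=\cD\vv$ and $\cB=\cD\bar\vv$, gives
\[
I_3\ge K\Pi-C|w-\bar w|\big(|w-\bar w|+\Pi^{1/2}\big)\ge-C\mathfrak h .
\]

\emph{Boundary.} Let $g=|\psi|+1-\chi(w)\in L^2(0,T;W^{1,2})$. Both in $\Omega_T$ and on $\Gamma$, we have $g=|w-\bar w|$ where $w\in\K$, and $c\le g\le C$ elsewhere. Moreover $\|g\|_2^2\le CH$ and $\|\na g\|_2^2\le C(D+H)$.

The friction term in $I_4$ is at least $-C|\gamma-\bar\gamma|^2\ge-Cg^2$, by the assumption on $\gamma$. Where $w\notin\K$, the other terms are at least $-C$ by \eqref{bdry}, as $a-w$ and $w^\Gamma$ are bounded. Where $w\in\K$, they equal $(q_\Gamma-\bar q_\Gamma)\cdot(w-\bar w)$, which is at least $-C(g^2+|\varphi-\bar\varphi|^2)$. By \eqref{poinc} and \eqref{phiH}, for every $\delta>0$,
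\[
\int_{\pa\Omega}I_4\ge-\delta D-C_\delta H .
\]

\subsubsection{High and low temperatures}
Where $\theta\le2N$ we have $|U-\bar U|^2\le C\mathfrak h$. Where $w\notin\K$ and $\frac1{2N}\le\theta\le2N$ we have $\omega(\theta)\le C\mathfrak h$. Inserting all these estimates into \eqref{rel}, we obtain
\begin{equation}\label{gron}
H(t)+c\int_0^tD\le C\int_0^t(H+\mathscr N),
\end{equation}
where
\[
\mathscr N(t)=\int_{\{\theta(t)>2N\}}\big(\theta^{\frac53-\lambda}+\theta|\vv-\bar\vv|\big)+\int_{\{\theta(t)<1/(2N)\}}\theta^{-\beta}.
\]
By Lemma~\ref{l.temp}, $\mathscr N\in L^1(0,T)$. We claim that
\begin{equation}\label{small}
\mathscr N\le C\big(H+H^{2/3}D\big)\quad\text{whenever $H$ is sufficiently small.}
\end{equation}

The function $b=(\theta^{\frac{1-\lambda}2}-N^{\frac{1-\lambda}2})_+$ vanishes where $w\in\K$. By \eqref{p2} and \eqref{coer}, $\|b\|_6^2\le C(D+H)$. Let $\vartheta=\theta\mathbf 1_{\{\theta>2N\}}$. Then $\|\vartheta\|_1\le CH$, $\vartheta^{\frac{1-\lambda}2}\le Cb$ and $\vartheta\le\vartheta^{\frac76-\lambda}$. By \eqref{h1} and \eqref{h2}, the first integral in $\mathscr N$ is at most
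\[
C\big(H^{2/3}+H^{1/6}H^{1/2}\big)(D+H).
\]

If $\beta=0$, the second integral is at most $CH$. If $\beta>0$, it is at most $C\|b_0\|_2^2$, where $b_0=(\theta^{-\beta/2}-N^{\beta/2})_+$. This function vanishes outside a set of measure at most $CH$. Hence
\[
\|b_0\|_2^2\le CH^{2/3}\|b_0\|_6^2\le CH^{2/3}\big(D+\|b_0\|_2^2\big).
\]
For small $H$ the last term can be absorbed, which proves \eqref{small}.

Let $t_0$ be the largest time at which the right side of \eqref{gron} vanishes, and suppose that $t_0<T$. That side is continuous in $t$, so $H$ is as small as we wish a.e.\ on some interval $(t_0,t_1)$. On this interval \eqref{small} allows us to absorb the term $H^{2/3}D$, and Gronwall's lemma gives $H=0$. Then also $\mathscr N=0$ on $(t_0,t_1)$, which contradicts the choice of $t_0$. Thus $H=0$ a.e.\ in $(0,T)$, and Theorem~\ref{T3} is proved.

\subsection{The case $1<r\le\frac65$; proof of Theorem \ref{T4}}
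We use the sequence from Subsections \ref{ss.app}--\ref{ss.lim}, and we take the Young measure generated by $\cD\vv^k$. The sequence $\cS^k$ is bounded in $L^{r'}$, and $w_-^k\to w$ a.e. Hence the weak limit of $\cS^k$ is the average of $\cS^*(w,\cdot)$. Lower semicontinuity for nonnegative integrands gives \eqref{lsc}, with the average of $\cS^*(w,\cD):\cD$ on the right. This replaces the identification of the stress in Subsection~\ref{ss.mom}.

The fields $\widetilde\vv^k=\xi_k(|\vv^k|^2)^{1/2}\vv^k$ are bounded in $L^\infty(0,T;L^2)$ and converge to $\vv$ in measure. Let $\mathcal R$ be the weak-$*$ limit of $(\widetilde\vv^k-\vv)\otimes(\widetilde\vv^k-\vv)$. Then $\mathcal R$ is positive semidefinite, and $\widetilde\vv^k\otimes\widetilde\vv^k$ converges weakly-$*$ to $\vv\otimes\vv+\mathcal R$. This gives the modified momentum equation. Since $|\vv^k|\ge|\widetilde\vv^k|$, the argument of Subsection~\ref{ss.ineq} gives \eqref{kin} with $\frac12\operatorname{tr}\mathcal R(t)(\overline\Omega)$ added on the left. The proof of \eqref{w.s} is unchanged.

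For uniqueness we repeat Subsection~\ref{ss.ws}, with $\frac K2\operatorname{tr}\mathcal R(t)(\overline\Omega)$ added to $H$. The only new term is $\int_{\overline\Omega}\na\bar\vv:{\rm d}\mathcal R(t)$, and it is bounded by $CH$. The estimate $I_3\ge-C\mathfrak h$ was proved for an arbitrary value of $\cD\vv$, so it can be averaged with respect to the Young measure. We again obtain $H=0$, which completes the proof.

\end{document}
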